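\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[section]
\newcommand{\T}{\mathsf{T}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The maximum distance spectral radius of graphs\\ with given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brualdi and Solheid asked which connected graph of given order and size has the largest adjacency spectral radius, and Stevanovi\'c recently answered their question. For the distance spectral radius $\rho$, the work of Lin and Zhou and of Chen, Li and Li identifies the minimizer when only the size is prescribed.

We prescribe both the order $n$ and the size $m$, and we determine the maximizer of $\rho$ for all sufficiently large $n$ and every $m$ with $n-1\le m\le\binom n2$. It is unique, and it is the path-complete graph $PK_{n,m}$, obtained by joining one end of a path to some vertices of a clique. There is exactly one exception: for $m=\binom n2-3$, the maximizer is $K_n$ with the edges of a triangle removed. This is a spectral counterpart of \v{S}olt\'es's 1991 theorem on the Wiener index.

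The proof uses a replacement lemma for rooted subgraphs, a conserved quantity of the Perron vector along a path, a random rearrangement of a spanning tree, and walk counting in the complement.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $e(G)$ for the size of $G$, $\overline G$ for its complement, and $G[S]$ for the subgraph induced by $S$. A \emph{non-edge} is an edge of $\overline G$, and a \emph{geodesic} is a shortest path. For a vector $y$ indexed by the vertices, we put $y(S)=\sum_{v\in S}y_v$. The all-ones vector and matrix are $\one$ and $J$, and $a_+=\max\{a,0\}$. Let $\mathcal G(n,m)$ be the class of connected graphs with $n$ vertices and $m$ edges.

\subsection{The Brualdi--Solheid extremal problem}

The problem of maximizing the adjacency spectral radius for a given size goes back to Brualdi and Hoffman \cite{BH} and was solved by Rowlinson \cite{Row}. In 1986, Brualdi and Solheid \cite{BS} posed the two-parameter version, in which the maximum is taken over $\mathcal G(n,m)$. This turned out to be much harder. Partial solutions were given by Cvetkovi\'c and Rowlinson \cite{CR}, Bell \cite{Bell} and Damnjanovi\'c \cite{Dam}, and a full solution was obtained by Stevanovi\'c \cite{Ste} in 2026.

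\subsection{The distance version of the problem}

For a connected graph $G$, let $D(G)=(d_G(u,v))_{u,v}$ be its distance matrix, whose spectrum was first studied by Graham and Pollak \cite{GP}. The largest eigenvalue $\rho(G)$ of $D(G)$ is the \emph{distance spectral radius}; see the survey \cite{AH}. Among connected graphs of order $n$, the path is the unique maximizer of $\rho$ \cite{RP,SI}.

Lin and Zhou \cite{LZ} raised the distance analogue of the Brualdi--Hoffman problem, namely to minimize $\rho$ for a given size. They solved it in one range, and Chen, Li and Li \cite{CLL} completed the solution. Their minimizers have order $n$ with $m>\binom{n-1}2$, and hence diameter at most two. Here we treat the distance analogue of the Brualdi--Solheid problem, in which every diameter occurs: \emph{which graph in $\mathcal G(n,m)$ maximizes $\rho$?}

For $n-1\le m<\binom n2$, there are unique integers $c,s$ with
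\[
m-(n-1)=\binom{c-1}2+s-1,\qquad 1\le s\le c-1 .
\]
The \emph{path-complete graph} $PK_{n,m}$ is obtained from the disjoint union of $K_c$ and a path on $n-c$ vertices by joining one end of the path to $s$ vertices of $K_c$. For $m=\binom n2$ we set $PK_{n,m}=K_n$.

\v{S}olt\'es \cite{Sol} proved that $PK_{n,m}$ maximizes the Wiener index $\frac12\one^\T D(G)\one$ over $\mathcal G(n,m)$. It is therefore the natural candidate for $\rho$, and we claim no priority for this guess. The guess is correct for trees \cite{RP} and for unicyclic graphs \cite{YWZS}. We know of no earlier solution for a range in which $m-n$ grows with $n$. Our main result covers all sizes at once.

\begin{thm}\label{main}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and $n-1\le m\le\binom n2$.
\begin{enumerate}[(i)]
\item If $m\ne\binom n2-3$, then $\rho(G)\le\rho(PK_{n,m})$ for every $G\in\mathcal G(n,m)$, with equality if and only if $G\cong PK_{n,m}$.
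\item If $m=\binom n2-3$, then $K_n-E(K_3)$ is the unique maximizer of $\rho$ over $\mathcal G(n,m)$.
\end{enumerate}
\end{thm}

\noindent{\bf Remark.} The constant $n_0$ does not depend on $m$. We have not computed it, and our proof leaves the orders below $n_0$ open. The exception in (ii) is genuine for every $n\ge5$; see Section~\ref{sec-walk}.

\smallskip
Deleting an edge that is not a bridge strictly increases $\rho$. So Theorem~\ref{main} applies to any property that forces many edges. The following example extends, for large $n$, a result of Zhai, Yu and Shu \cite{ZYS} on the clique number.

\begin{cor}
Let $n\ge \max\{n_0,6\}$ and $3\le k\le n$. Among connected graphs of order $n$ that have chromatic number at least $k$ or contain a $K_k$-minor, the unique maximizer of $\rho$ is $PK_{n,m}$ with $m=\binom k2+n-k$.
\end{cor}

\begin{proof}
Such a graph has a subgraph of minimum degree at least $k-1$, or has cycle rank at least $\binom{k-1}2$. In both cases it has at least $m$ edges. Finally, $PK_{n,m}$ contains $K_k$ and $m\ne\binom n2-3$.
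\end{proof}

Two obstacles separate Theorem~\ref{main} from the theorem of \v{S}olt\'es. First, $\rho$ is a Wiener index with vertex weights that depend on the graph. For trees the path wins for all weights (see da Silva and Nikiforov \cite{SN}), but the corresponding statement for $PK_{n,m}$ is false. For example, if $m=\binom n2-6$ and the weight is spread evenly on four vertices, then $K_n-E(K_4)$ beats $PK_{n,m}$. Second, there are very close competitors of a different shape. For $m=n+1$, consider a path with a triangle at each end. Its Wiener index is of order $n^3$ and falls short of that of $PK_{n,n+1}$ by exactly $1$.

\paragraph{Our approach.}
Let $t=\binom n2-m$ be the number of non-edges. We normalize the Perron vector of a maximizer $G$ so that each entry is an average distance, and we treat three ranges of $t$.

When $t$ is of order $n^2$, a random rearrangement of a spanning tree shows that $G$ is a long path with a shallow piece at each end. A replacement lemma (Lemma~\ref{lem-replace}) makes both pieces path-complete. A conserved quantity along the path then shows that it pays to move all cycles to one end (Lemma~\ref{lem-shift}).

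When $n-1\le t=o(n^2)$, almost all vertices lie in a nearly complete core. We straighten the vertices far from the core into a path and trade the non-edges near the core for further path length.

When $t\le n-2$, we use the comparison principle of Chen, Li and Li \cite{CLL} together with walk counts. The exception arises in this range.

\section{Proof of the main result}

Call $G$ \emph{extremal} if it maximizes $\rho$ over $\mathcal G(n,m)$, and put
\[
t=\binom n2-m,\qquad \tau=t/n .
\]
If Theorem~\ref{main} fails, then there is a sequence of extremal graphs with $n\to\infty$, none of which is the stated graph. After passing to a subsequence, one of the following holds throughout:
\begin{enumerate}[(I)]
\item $t\ge\gamma n^2$ for a fixed $\gamma>0$;
\item $n-1\le t=o(n^2)$;
\item $t\le n-2$.
\end{enumerate}
We rule out (I) and (II) in this section and (III) in Section~\ref{sec-walk}. Asymptotic notation refers to this sequence and is uniform over the vertices. We always assume that $n$ is large.

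\subsection{Perron weights and path-complete graphs}

For a connected graph $G$ on a set $V$ of $n\ge2$ vertices, let $x$ be the positive eigenvector of $D(G)$ with $x(V)=\rho:=\rho(G)$, and let $p=x/\rho$. Then $p(V)=1$ and
\begin{equation}\label{e-avg}
x_v=\sum_{u\in V}p_u\,d_G(u,v).
\end{equation}
For a connected graph $F$ and a vector $y$, define
\[
W_y(F)=\sum_{\{u,v\}\subseteq V(F)}y_uy_v\,d_F(u,v).
\]

\begin{lemma}\label{lem-basic}
\begin{enumerate}[(i)]
\item For all $u,v$, we have $|x_u-x_v|\le d_G(u,v)$, $\ 1-\frac1n\le x_v\le n$ and $p_v\ge\frac1{2n}$.
\item If $G$ is extremal and $F$ is a connected graph on $V$ with $e(F)\ge m$, then $W_x(F)\le W_x(G)$.
\item If $G$ is extremal, then $\rho\ge\frac1{16}\sqrt{n\tau^3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound and $x_v\le n$ follow from \eqref{e-avg}. Also $x_v\ge1-x_v/\rho$ and $\rho\ge n-1$, so $x_v\ge1-1/n$. By the triangle inequality,
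\[
2x_v\ge\sum_{u,w}p_up_w\,d_G(u,w)=\rho\sum_up_u^2\ge\rho/n .
\]

(ii) Let $F'$ be a connected spanning subgraph of $F$ with $m$ edges. Then $2W_x(F)\le 2W_x(F')\le\rho(F')\|x\|^2\le\rho\|x\|^2=2W_x(G)$.

(iii) Assume $t>0$. Every non-edge of $PK_{n,m}$ meets its path, so the path has $\ell\ge\tau$ vertices. The $\lfloor\ell/4\rfloor+1$ vertices nearest to the free end are each at distance at least $\ell/4$ from at least $n/2$ vertices. Hence $\rho^2\ge\|D(PK_{n,m})\one\|^2/n\ge n\ell^3/256$.
\end{proof}

We often move between path-complete graphs one edge at a time. Suppose that the end $r$ of a path $P$ is joined to some vertices of a clique. If $r$ has at least two neighbours in the clique and $w$ is one of them, then deleting $rw$ adds $1$ to the distance from $w$ to each vertex of $P$, and changes no other distance. Thus
\begin{equation}\label{e-step}
\text{deleting $rw$ increases $W_y$ by $y_w\,y(P)$,}
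\end{equation}
and adding such an edge has the opposite effect. If $r$ has only one neighbour in the clique, we may regard that neighbour as the new end of the path. If $r$ is adjacent to the whole clique, we may regard $r$ as a clique vertex. With these conventions, the graph stays path-complete as we continue to delete or add edges.

\subsection{Replacing a rooted subgraph}

Let $H$ be a connected graph with root $v_0$. The \emph{depth} of $v$ is $h(v)=d_H(v_0,v)$. The vertices of depth $i$ form the $i$th \emph{layer}, and $n_i$ is their number. List the vertices as $v_0,\dots,v_k$ in order of nondecreasing depth.

Start from the path $v_0v_1\cdots v_k$ and add its non-edges $v_iv_j$ ($i<j$) one at a time, in order of decreasing $i$ and, for fixed $i$, of increasing $j$. This gives a nested chain of path-complete graphs rooted at $v_0$. Let $H'$ be the member with $e(H)$ edges, let $h'$ be its depth function, and put $\eta=h'-h$. Let $\mu$ count the non-edges of $H$ that lie within a layer or between consecutive layers, and put
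\[
\omega(v)=\sum_{i\le h(v)-2}(n_i-1).
\]
The next lemma refines a fact underlying \cite{Sol}: the free end of a path-complete graph has the largest possible distance sum.

\begin{lemma}\label{lem-depth}
We have $\eta(v)\ge0$ for every $v$, and $\sum_v\eta(v)=\mu+\sum_v\omega(v)$.
\end{lemma}

\begin{proof}
Counting by layers, the number of non-edges of $H$ is
\[
\mu+\sum_v\omega(v)+\sum_{v\ne v_0}(h(v)-1).
\]
For $H'$ the first two terms vanish. Since $e(H)=e(H')$, the identity follows.

Now let $h(v_j)=i\ge2$, and take a geodesic from $v_0$ to $v_j$. Each of the $k-i$ vertices off this geodesic has at least $i-2$ non-neighbours on it. Each of $v_{j+1},\dots,v_k$ has at least $i-1$. So $H$ has at least
\[
\binom i2+(k-i)(i-2)+(k-j)
\]
non-edges. This is exactly the number of non-edges in the member of the chain with clique $\{v_{i-1},\dots,v_k\}$ in which $v_{i-2}$ is joined to $v_{i-1},\dots,v_{j-1}$. Hence $H'$ is a subgraph of that member, in which $v_j$ has depth $i$. Therefore $h'(v_j)\ge i$.
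\end{proof}

\begin{lemma}\label{lem-replace}
Let $G$ be extremal. Let $H$ be a connected induced subgraph with root $v_0$ such that no vertex of $H-v_0$ has a neighbour outside $H$. Put $\beta=1-p(V(H)\setminus\{v_0\})$, and let $h_{\max}$ be the largest depth in $H$. If
\[
5h_{\max}\,p_{\max}^2<\beta\,p_{\min},
\]
where $p_{\max}$ and $p_{\min}$ are the extreme entries of $p$, then $H=H'$.
\end{lemma}

\begin{proof}
Let $G'$ arise from $G$ by replacing $H$ with $H'$. Then
\[
W_p(G')-W_p(G)=\beta\sum_vp_v\eta(v)-\sum_{\{u,v\}\subseteq V(H)\setminus\{v_0\}}p_up_v\bigl(d_H(u,v)-d_{H'}(u,v)\bigr).
\]
We bound the sum of the positive parts of $d_H-d_{H'}$. Edges of $H$ contribute nothing, and each of the $\mu$ non-edges contributes at most $2h_{\max}$. For the remaining pairs, fix $v$ and consider the vertices $u$ with $h(u)\le h(v)-2$.
\begin{itemize}
\item At most $2\omega(v)$ of them lie in layers of size at least two. Each contributes at most $2h_{\max}$.
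\item At most $h_{\max}$ of them are alone in their layers. For such a vertex $u=v_j$, we have $d_H(u,v)=h(v)-h(u)$ and $d_{H'}(u,v)\ge h'(v)-h'(u)\ge d_H(u,v)-\eta(u)$. Moreover, $\eta(u)\le j-h(u)=\sum_{i<h(u)}(n_i-1)\le\omega(v)$.
\end{itemize}
By Lemma~\ref{lem-depth}, the total is at most $5h_{\max}\sum_v\eta(v)$. Hence
\[
W_p(G')-W_p(G)\ge\bigl(\beta p_{\min}-5h_{\max}p_{\max}^2\bigr)\sum_v\eta(v).
\]
Lemma~\ref{lem-basic}(ii) forces $\eta=0$. Then $h=h'$ and $\mu=0$, so $H=H'$.
\end{proof}

\subsection{Shifting edges from one end to the other}

\begin{lemma}\label{lem-shift}
Fix $\gamma'>0$ and let $n$ be large. Let $G\in\mathcal G(n,m)$ consist of a path $z_1\cdots z_L$ with $L\ge\gamma' n$, two further disjoint cliques $A$ and $B$, and $s\ge1$ edges from $z_1$ to $A$ and $s'\ge1$ edges from $z_L$ to $B$. If $G$ is not path-complete, then $\rho(G)<\rho(PK_{n,m})$.
\end{lemma}

\begin{proof}
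Let $a=|A|$ and $b=|B|$. The two ends have cycle ranks
\[
e_A=\binom{a-1}2+s-1,\qquad e_B=\binom{b-1}2+s'-1 .
\]
Both are positive, since otherwise $G$ is path-complete. Assume $e_A\ge e_B$. By the conventions after \eqref{e-step}, we may arrange that $1\le s\le a-1$ and $2\le s'\le b$. Then $\binom{b-1}2<e_B\le e_A<\binom a2$, so $a\ge b$. Also $a\ge3$.

A \emph{shift} adds an edge $z_1u$ with $u\in A$ and deletes an edge $z_Lv$ with $v\in B$. After each shift we restore the conditions on $s$ and $s'$. After $e_B$ shifts we reach $PK_{n,m}$. Let $a_0,b_0$ be the initial values of $a,b$. Between two increases of $a$ there are $a-1\ge b-1$ shifts, so $b$ decreases at least once. Hence $a+b\le a_0+b_0+1$ throughout. In particular $a_0\le a\le3a_0$, and the path always has $\Omega(n)$ vertices.

Consider one shift, from a graph with data $D,\rho,x,p$ to a graph with data $D',\rho'$. We shall prove that
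\begin{equation}\label{e-shift}
n(\rho'-\rho)\ge c_1(a-b)-c_2\,a/n,
\end{equation}
where $c_1,c_2>0$ depend only on $\gamma'$. The long path gives $\rho=\Theta(n^2)$, so all entries of $x$ are $\Theta(n)$ by Lemma~\ref{lem-basic}(i). Put
\[
q_A=p(A),\qquad q_B=p(B),\qquad g=x_{z_1},\qquad g'=x_{z_L}.
\]
Note that $q_A,q_B=O(a/n)$.

Let $f_j=x_{z_j}$ and $Q_j=q_A+p_{z_1}+\dots+p_{z_j}$, so that $Q_0=q_A$ and $Q_L=1-q_B$. By \eqref{e-avg}, we have the standard bridge relation $f_{j+1}-f_j=2Q_j-1$ for $1\le j<L$. Extend it to $j=0$ and $j=L$ by setting $f_0=g+1-2q_A$ and $f_{L+1}=g'+1-2q_B$. Since $Q_j-Q_{j-1}=f_j/\rho$,
\[
(2Q_j-1)^2-(2Q_{j-1}-1)^2=\frac2\rho f_j(f_{j+1}-f_{j-1})\qquad(1\le j\le L).
\]
Thus $(2Q_j-1)^2-2f_jf_{j+1}/\rho$ does not depend on $j$. Equating its values at $j=0$ and $j=L$ gives
\[
(g'-g)(g+g'+1-2q_B)=2(q_A-q_B)\bigl(\rho(1-q_A-q_B)-g\bigr).
\]
The last factor equals $\sum_{j=2}^Lf_j=\Theta(n^2)$. So $g'-g=\kappa n(q_A-q_B)$ for some positive $\kappa=\Theta(1)$. On the other hand,
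\[
\rho(q_A-q_B)=x(A)-x(B)=(a-b)g-b(g'-g)+O(a).
\]
Therefore $(\rho+b\kappa n)(q_A-q_B)=(a-b)g+O(a)$. It follows that, for some constant $c>0$,
\begin{equation}\label{e-rate}
g'(1-q_B)-g(1-q_A)=\bigl(\kappa n(1-q_B)+g\bigr)(q_A-q_B)\ge c(a-b)-O(a/n).
\end{equation}

Let $y$ be obtained from $x$ by subtracting $1$ at $u$ and adding $1$ at $v$. Since $(D-\rho I)x=0$, we have $y^\T(D-\rho I)y=-2\rho+O(n)$. The shift moves $u$ one step closer to everything outside $A$, and $v$ one step away from everything outside $B$. Hence
\[
y^\T(D'-D)y=2\rho\bigl[(x_v+1)(1-q_B)-(x_u-1)(1-q_A)\bigr]+O(n).
\]
By \eqref{e-avg}, $x_u=g+2+O(a/n)$ and $x_v=g'+1+O(a/n)$. Adding the two estimates, we get
\[
y^\T(D'-\rho I)y=2\rho\bigl[g'(1-q_B)-g(1-q_A)+O(a/n)\bigr].
\]
As $\|y\|^2=\Theta(n^3)$, the Rayleigh principle and \eqref{e-rate} give \eqref{e-shift}.

For each $2\le j<b_0$ there are $j-1$ shifts with $b=j$, and there are at most $b_0-1$ shifts with $b=b_0$. So at least one sixth of all shifts have $b\le\max\{2,2b_0/3\}\le2a_0/3$. These have $a-b\ge a_0/3$, and the others have $a-b\ge0$. Summing \eqref{e-shift}, we obtain
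\[
n\bigl(\rho(PK_{n,m})-\rho(G)\bigr)\ge e_B\,a_0\Bigl(\frac{c_1}{18}-\frac{3c_2}n\Bigr)>0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main} in range (I)}

Let $G$ be extremal with $t\ge\gamma n^2$, and write $W=W_p$. Implied constants may depend on $\gamma$. By Lemma~\ref{lem-basic}, we have $\rho=\Theta(n^2)$ and $\frac1{2n}\le p_v=O(1/n)$. Also $W(G)=\frac12\rho\|p\|^2=\Omega(n)$.

Repeatedly delete from $G$ a vertex whose current degree is less than $n^{2/3}$. Let $F$ be the remaining graph, which may be empty. Then $e(F)\ge m-n^{5/3}$. We call the components of $F$ \emph{clusters}; there are at most $n^{1/3}$ of them. Every third vertex of a geodesic in $F$ gives a family of disjoint neighbourhoods, so the diameters of the clusters sum to at most $3n^{1/3}$.

A \emph{node} is a cluster or a single vertex outside $F$. For a tree $S$ on the set of nodes, let $d_S(u,v)$ be the distance between the nodes containing $u$ and $v$, and define $W(S)$ from these distances. Fix a spanning tree $T$ of the graph obtained from $G$ by contracting each cluster. Then
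\begin{equation}\label{e-GT}
d_G(u,v)\le d_T(u,v)+3n^{1/3}.
\end{equation}

\begin{claim}\label{cl-tree}
For every tree $S$ on the nodes, $W(S)\le W(G)+o(n)\le W(T)+o(n)$.
\end{claim}

\begin{proof}[Proof of Claim]
The second inequality follows from \eqref{e-GT}. For the first, represent each edge of $S$ by one edge between the corresponding vertex sets, and add the edges of $F$. This gives a connected graph on $V$ with at least $m-n^{5/3}$ edges, whose distances are at least those of $S$. Let $k=\lceil2n^{5/6}\rceil$. If this graph has diameter less than $k$, then $W(S)\le k$. Otherwise, turn a geodesic of length $k$ into a clique. This adds $\binom k2\ge n^{5/3}$ edges and lowers each distance by at most $k$. Lemma~\ref{lem-basic}(ii) now gives $W(S)\le W(G)+k$.
\end{proof}

Let $P$ be a longest path of $T$, with its nodes numbered $0,\dots,\ell$. Since $W(T)=\Omega(n)$, we have $\ell=\Omega(n)$. For $v\in V$, let $i(v)$ be the number of the node of $P$ nearest to $v$ in $T$, and let $g(v)$ be the distance to that node. The maximality of $P$ gives
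\begin{equation}\label{e-height}
g(v)\le\min\{i(v),\ell-i(v)\}.
\end{equation}
Let $P_0$ be the set of vertices that form single-vertex nodes of $P$. At most $n^{1/3}$ nodes of $P$ are not of this kind.

\begin{claim}\label{cl-ends}
We have $\sum_{u\notin P_0}i(u)(\ell-i(u))=o(n^3)$.
\end{claim}

\begin{proof}[Proof of Claim]
A \emph{piece} is a component of $T-P$ or a cluster on $P$. We build a random tree $S$. Start with the path on $P_0$, in the order inherited from $P$. Independently for each piece, on which $i(\cdot)$ has a constant value $i$, join its node nearest to $P$ to the last vertex of this path with probability $i/\ell$, and otherwise to the first vertex. Put $I(v)=\ell$ or $I(v)=0$ for the vertices of the piece accordingly, and put $I(v)=i(v)$ on $P_0$. Then $\mathbb E\,I(v)=i(v)$ for every $v$.

Distances within a piece are unchanged. For all other pairs,
\[
d_S(u,v)-d_T(u,v)\ge|I(u)-I(v)|-|i(u)-i(v)|-n^{1/3},
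\]
and $\mathbb E|I(u)-I(v)|\ge|i(u)-i(v)|$ by Jensen's inequality. For $u\notin P_0$, direct summation gives
\[
\sum_{j=0}^{\ell}\bigl(\mathbb E|I(u)-j|-|i(u)-j|\bigr)=i(u)(\ell-i(u)),
\]
and each summand lies in $[0,n]$. We keep the Jensen gain only for pairs $u\notin P_0$, $v\in P_0$, and use $p_up_v\ge1/(4n^2)$. This yields
\[
\mathbb E\,W(S)\ge W(T)+\frac1{4n^2}\sum_{u\notin P_0}i(u)(\ell-i(u))-O(n^{1/3}).
\]
Now apply Claim~\ref{cl-tree}.
\end{proof}

Let $a$ and $b$ be the first and last vertices of $P_0$. We show that
\begin{equation}\label{e-ab}
d_G(a,b)=\ell+o(n).
\end{equation}
The upper bound is \eqref{e-GT}. Suppose that $d_G(a,b)\le\ell-\theta n$ along a subsequence, for some fixed $\theta>0$. Let $u$ be among the first $\theta n/8$ vertices of $P_0$, and $v$ among the last $\theta n/8$. Then $d_G(u,v)\le d_T(u,v)-\theta n/2+o(n)$. Together with \eqref{e-GT}, this gives $W(G)\le W(T)-\Omega(n)$, contrary to Claim~\ref{cl-tree} with $S=T$.

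Let $h(v)=d_G(a,v)$, and let $R=r_0r_1\cdots$ be a geodesic of $G$ from $a$ to $b$. We have $h(v)\le i(v)+g(v)+o(n)$ and $d_G(v,b)\le\ell-i(v)+g(v)+o(n)$. So \eqref{e-ab} gives
\begin{equation}\label{e-level}
|h(v)-i(v)|\le g(v)+o(n).
\end{equation}
In particular $h(v)\le\ell+o(n)$, by \eqref{e-height}.

Fix a small constant $\delta>0$, depending only on $\gamma$, and consider the vertices $v$ with $\delta n\le h(v)\le\ell-\delta n$. By \eqref{e-level}, at most $\ell-2\delta n+o(n)$ of them lie in $P_0$. By \eqref{e-height} and \eqref{e-level}, the others satisfy $\min\{i(v),\ell-i(v)\}\ge\delta n/3$, so there are $o(n)$ of them by Claim~\ref{cl-ends}. The geodesic $R$ has one vertex in each layer of this range. Hence the set $Z'$ of vertices off $R$ with $\delta n\le h(v)\le\ell-\delta n$ has size $o(n)$. We can therefore choose
\[
j_0\in[\delta n,2\delta n],\quad j_1\in[3\delta n,4\delta n],\quad j_2\in[\ell-4\delta n,\ell-3\delta n],\quad j_3\in[\ell-2\delta n,\ell-\delta n]
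\]
such that each $r_{j_i}$ is alone in its layer. These four vertices are cut vertices of $G$.

\begin{claim}\label{cl-middle}
The set $Z=\{v\in Z':j_1<h(v)<j_2\}$ is empty.
\end{claim}

\begin{proof}[Proof of Claim]
For $j_0\le j\le j_3$, put $f(j)=\sum_{u\notin Z'}p_ud_G(u,r_j)$. Since $p(Z')=o(1)$, we have $x_{r_j}=f(j)+o(n)$. The term of $u$ is linear in $j$ if $h(u)\le j_0$ or $h(u)\ge j_3$, and it equals $p_u|h(u)-j|$ otherwise. So the second differences of $f$ are $2p_{r_j}\ge1/n$. Consequently,
\[
\max\{f(j_0),f(j_3)\}\ge f(j)+\frac{(j-j_0)(j_3-j)}{2n}\ge f(j)+\frac{\delta^2n}2\qquad(j_1\le j\le j_2).
\]
Let $r\in\{r_{j_0},r_{j_3}\}$ correspond to the maximum. Each $v\in Z$ is within distance $|Z|=o(n)$ of some $r_j$ with $j_1\le j\le j_2$. Hence $x_r-x_v\ge\delta^2n/3$ for all $v\in Z$.

Suppose that $Z\ne\emptyset$. Delete all edges meeting $Z$, make $Z$ a clique, and join it completely to $r$ and to the two neighbours of $r$ on $R$. The resulting graph $G'$ is connected. In $G$, a vertex of $Z$ has neighbours only in $Z\cup V(R)$, and at most three on $R$. So $e(G')\ge m$. No distance between vertices outside $Z$ has decreased, and $d_{G'}(v,u)\ge d_G(r,u)$ for $v\in Z$ and $u\notin Z$. Therefore
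\[
W(G')-W(G)\ge\sum_{v\in Z}p_v\bigl(x_r-x_v-2n\,p(Z)\bigr)>0,
\]
contrary to Lemma~\ref{lem-basic}(ii).
\end{proof}

Thus $G$ consists of the path $r_{j_1}\cdots r_{j_2}$ and two rooted subgraphs. One is induced by $\{v:h(v)\le j_1\}$ and rooted at $r_{j_1}$. The other is induced by $\{v:h(v)\ge j_2\}$ and rooted at $r_{j_2}$. Both have $h_{\max}\le8\delta n$ and $\beta\ge(\ell-8\delta n)/(2n)$. Since $\ell=\Omega(n)$ and $p_v=\Theta(1/n)$, Lemma~\ref{lem-replace} applies to both when $\delta$ is small enough. So $G$ has the form considered in Lemma~\ref{lem-shift}. That lemma and extremality give $G\cong PK_{n,m}$, which rules out range (I). \qed

\subsection{Proof of Theorem~\ref{main} in range (II)}

Let $G$ be extremal with $n-1\le t=o(n^2)$, and write $W=W_x$. Let $t(v)$ be the number of non-neighbours of $v$, and put $\varepsilon=(\tau/n)^{1/3}=o(1)$. Define
\[
C=\{v:t(v)\le\varepsilon n\},\qquad M=\{v\notin C:v\text{ has a neighbour in }C\},
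\]
and let $K=C\cup M$ and $U=V\setminus K$. Counting non-edges gives
\begin{equation}\label{e-sizes}
|V\setminus C|\le\frac{2t}{\varepsilon n}=2\varepsilon^2n,\qquad|U|\le\frac t{|C|}\le2\tau .
\end{equation}
Let $d_K$ be the distance in $G[K]$. It is at most $2$ within $C$, at most $3$ between $M$ and $C$, and at most $4$ within $M$. Moreover, for every $v\in K$,
\begin{equation}\label{e-three}
|\{w\in C:d_K(v,w)=3\}|\le3\varepsilon\,t(v).
\end{equation}
Indeed, this set is empty if $t(v)\le n/3$. Otherwise it consists of non-neighbours of a fixed neighbour of $v$ in $C$.

Put $\xi=\min_vx_v\ge1-1/n$, and put $\sigma(v)=\sum_{u\in K}x_ud_K(u,v)$ for $v\in K$.

\begin{claim}\label{cl-weights}
We have $x(U)=o(\rho)$ and $\rho=(1+o(1))n\xi$. Furthermore,
\begin{align*}
x_v&=\xi+t(v)/n+o(1),\qquad \sigma(v)/\rho=1+t(v)/n+o(1)&&(v\in K),\\
x_v&\ge\xi+1-o(1)&&(v\in U).
\end{align*}
\end{claim}

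\begin{proof}[Proof of Claim]
A geodesic has at most five vertices in $K$, so the diameter of $G$ is at most $|U|+4$. Hence $x(U)\le|U|(\xi+|U|+4)=O(\tau\xi+\tau^2)$. This is $o(\rho)$, because $\rho\ge n\xi$ and $\rho\ge\frac1{16}\sqrt{n\tau^3}$. The weights on $K$ differ by at most $4$, so their ratios are bounded. Thus any $o(n)$ vertices of $K$ have total $p$-weight $o(1)$.

Fix $w\in C$, and let $C_w$ be the set of its neighbours in $C$. Then $p(C_w)=1-o(1)$. By \eqref{e-avg} and the triangle inequality,
\[
x_v-x_w=\sum_{u\in C_w}p_u\bigl(d_G(u,v)-1\bigr)+o\bigl(d_G(v,w)\bigr).
\]
For $v\in C$ the right-hand side is $o(1)$. So $p_u=(1+o(1))/n$ on $C$. For $v\in M$ it is then $t(v)/n+o(1)$, by \eqref{e-three}. For $v\in U$, we have $d_G(u,v)-1\ge\max\{1,d_G(v,w)-2\}$ for all $u\in C_w$, so it is at least $1-o(1)$. In particular $x_w=\xi+o(1)$. The formulas for $\rho$ and $\sigma$ follow, the latter again by \eqref{e-three}.
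\end{proof}

\begin{claim}\label{cl-empty}
If $U=\emptyset$, then some $z\in M$ has $x_z=2+o(1)$, and $x_v=1+o(1)$ for all $v\ne z$.
\end{claim}

\begin{proof}[Proof of Claim]
Here $x_v=\sigma(v)/\rho=1+t(v)/n+o(1)$. Put $\alpha=\max_vt(v)/n\le1$. By \eqref{e-sizes} and \eqref{e-three}, all but $o(t)$ non-edges have an end in $C$ and join vertices at distance two. Summing the eigenvalue equations gives
\[
\rho(\rho-n+1)=\sum_{\{u,v\}}(x_u+x_v)\bigl(d_G(u,v)-1\bigr)\le(2+\alpha+o(1))\,t .
\]
So $\rho\le n-1+(2+\alpha+o(1))\tau$.

For a lower bound, let $y$ be $2$ at the free end of the path of $PK_{n,m}$ and $1$ elsewhere. The first $n-2$ deletions from $K_n$ each add $4$ to $y^\T Dy$. By \eqref{e-step}, each later deletion adds at least $6$. Therefore
\[
\rho\ge\frac{(n+1)^2-(n+3)+4(n-2)+6(t-n+2)}{n+3}=n-4+(6+o(1))\tau .
\]
The two bounds give $(4-\alpha-o(1))\tau\le3$. Since $\tau\ge1-1/n$, both $\tau$ and $\alpha$ tend to $1$. So one vertex has $n-o(n)$ non-neighbours, and every other vertex has $o(n)$.
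\end{proof}

If $U=\emptyset$, take $z$ from Claim~\ref{cl-empty}. Otherwise $M\ne\emptyset$, and we let $z$ maximize $\sigma$ on $M$. We now transform $G$ into a path-complete graph in three steps, keeping the weights $x$ fixed.

\smallskip\noindent{\bf Step 1: straightening $U$.}
List $U$ as $v_1,\dots,v_k$ in order of nonincreasing distance from $K$. Give each $v_j$ a \emph{parent}, which is a neighbour one step closer to $K$. Parents in $K$ belong to $M$. Let $G^-$ consist of $G[K]$ and the $k$ parent edges. Let $G_1$ consist of $G[K]$ and the path $v_1\cdots v_kz$.

Both graphs have $m-\Lambda_1-\Lambda_2$ edges. Here $\Lambda_1$ counts the non-parent edges inside $U$, and $\Lambda_2\le k(|M|-1)$ counts those between $U$ and $M$. Let $X_j$ be the total weight of $v_j$ and its descendants, and put
\[
Y_j=x_{v_1}+\dots+x_{v_j},\qquad \Gamma=\sum_{j=1}^k(Y_j-X_j).
\]

\begin{claim}\label{cl-straight}
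We have $\Gamma\ge\xi\Lambda_1$ and $W(G_1)-W(G)\ge\rho\Gamma/2$.
\end{claim}

\begin{proof}[Proof of Claim]
We may assume $k\ge1$. All descendants of $v_j$ precede it. If $v_iv_j$ with $i<j$ is a non-parent edge, then $v_i$ is not a descendant of $v_j$, so it contributes $x_{v_i}\ge\xi$ to $Y_j-X_j$. This proves the first inequality.

Let $Y=Y_k=o(\rho)$. For $w\in M$, let $Z_w$ be the total weight of the descendants of $w$. A bridge contributes to $W$ the product of the weights on its two sides. Hence
\begin{align*}
W(G^-)&=\sum_jX_j(\rho-X_j)+W(G[K])+\sum_wZ_w\sigma(w)+\sum_{\{w,w'\}}Z_wZ_{w'}d_K(w,w'),\\
W(G_1)&=\sum_jY_j(\rho-Y_j)+W(G[K])+Y\sigma(z).
\end{align*}
The first sums differ by $\sum_j(Y_j-X_j)(\rho-Y_j-X_j)\ge(\rho-2Y)\Gamma$. The choice of $z$ gives $\sum_wZ_w\sigma(w)\le Y\sigma(z)$. If $w_0\in M$ is the parent of $v_k$, then
\[
\sum_{\{w,w'\}}Z_wZ_{w'}\le Y(Y-Z_{w_0})\le Y(Y_k-X_k)\le Y\Gamma .
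\]
Since $W(G)\le W(G^-)$, we get $W(G_1)-W(G)\ge(\rho-6Y)\Gamma\ge\rho\Gamma/2$.
\end{proof}

\noindent{\bf Step 2: trading the non-edges of $K$.}
If $z$ has at least two neighbours in $K$, put $r=z$. Otherwise let $r$ be its only neighbour in $K$, which lies in $C$. Put
\[
K'=K\setminus\{z,r\},\qquad M'=M\setminus\{z\},\qquad \beta=x(V\setminus K'),\qquad x^*=\max_{v\in K'}x_v .
\]
In $G_1$, the set $V\setminus K'$ is a path whose end $r$ has $s\ge2$ neighbours in $K'$. We have
\begin{equation}\label{e-beta}
x^*\le(2+o(1))\xi,\qquad\beta\ge(2-o(1))x^*.
\end{equation}
The first bound follows from Claim~\ref{cl-weights}. The second follows from Claim~\ref{cl-empty} if $U=\emptyset$. Otherwise, Claim~\ref{cl-weights} and the choice of $z$ show that both $x_z$ and $x_{v_1}$ are at least $x^*-o(1)$.

Let $N$ be the number of non-edges inside $K'$. By \eqref{e-sizes}, each $v\in M'$ has at least $t(v)/2$ non-neighbours in $C\cap K'$. Thus
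\begin{equation}\label{e-N}
N\ge\frac12\sum_{v\in M'}t(v)\ge\frac{\varepsilon n}2|M'| .
\end{equation}
By \eqref{e-sizes}, \eqref{e-three} and \eqref{e-N}, each of the following is at most $6\varepsilon N$: the numbers $|M'|$, $|M'|^2$ and $\Lambda_2$, and the number of pairs in $M'\times C$ with $d_K=3$.

Let $G_0$ arise from $G_1$ by filling in the $N$ non-edges of $K'$. It is path-complete. Delete $N-\Lambda_2$ edges from $G_0$ as in \eqref{e-step}. This gives a path-complete graph $G_2$ with $m-\Lambda_1$ edges.

\begin{claim}\label{cl-trade}
We have $W(G_2)-W(G_1)\ge\xi\beta N/9$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $N_3$ be the number of $w\in C\cap K'$ with $d_K(r,w)=3$. Each such $w$ is non-adjacent to all $s$ neighbours of $r$ in $K'$, so $N\ge sN_3$. In particular, $N_3\le N/2$ and $(N-s+1)_+\ge N_3$. We have
\[
W(G_1)-W(G_0)=\beta\sum_{w\in K'}x_w\bigl(d_K(r,w)-2\bigr)_++\sum_{\{v,w\}\subseteq K'}x_vx_w\bigl(d_K(v,w)-1\bigr).
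\]
The weights are $(1+o(1))\xi$ on $C$ and at most $3\xi$ on $K$. So the first term is at most $\beta\xi(N_3+o(N))$. All but $o(N)$ non-edges of $K'$ have an end in $C$ and have $d_K=2$. So the second term is at most $(1+o(1))\xi x^*N$.

By \eqref{e-step}, each of the first $s-1$ deletions from $G_0$ gains at least $\xi\beta$. The path then has an additional vertex, so each later deletion gains at least $\xi(\beta+\xi)$. Hence
\[
W(G_2)-W(G_0)\ge\xi\bigl(\beta N+\xi N_3-o(\beta N)\bigr).
\]
Subtracting, and using $N_3\le N/2$ and \eqref{e-beta}, we obtain
\begin{align*}
W(G_2)-W(G_1)&\ge\xi\bigl((\beta-x^*)N-(\beta-\xi)N_3-o(\beta N)\bigr)\\
&\ge\xi N\Bigl(\frac{\beta+\xi}2-x^*-o(\beta)\Bigr)\ge\Bigl(\frac18-o(1)\Bigr)\xi\beta N .\qedhere
\end{align*}
\end{proof}

\noindent{\bf Step 3: restoring the size.}
Since $\Lambda_1\le k^2=o(n^2)$, the graph $G_2$ has $o(n^2)$ non-edges. So its path has $o(n)$ vertices, and its weight $Y'$ is at most $x(U)+o(n\xi)=o(\rho)$. Add $\Lambda_1$ edges to $G_2$, reversing \eqref{e-step}, to obtain $G_3\cong PK_{n,m}$. At each stage, join the end of the path to its lightest non-neighbour $w$ in the clique. This lowers $W$ by at most $x_wY'$.

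For the first end vertex, the chosen vertices lie in $K'$, so each has weight at most $3\xi$. Each later end vertex starts with at least $n/2$ non-neighbours in the clique, of total weight at most $\rho$. So the vertices chosen for it have average weight at most $2\rho/n\le3\xi$. By Claim~\ref{cl-straight},
\[
W(G_2)-W(G_3)\le3\xi Y'\Lambda_1\le3Y'\Gamma\le\rho\Gamma/4 .
\]

Combining the three steps with Lemma~\ref{lem-basic}(ii), we get
\[
0\ge W(G_3)-W(G)\ge\rho\Gamma/4+\xi\beta N/9 .
\]
Hence $\Gamma=N=0$. By \eqref{e-N}, we have $M=\{z\}$ and $\Lambda_2=0$. Also $\Lambda_1=0$, and $X_j=Y_j$ for all $j$, so the parent edges form the path $v_1\cdots v_kz$. Thus $G=G^-=G_1=G_0$ is path-complete, which rules out range (II). \qed

\section{The range $m>\binom{n-1}2$}\label{sec-walk}

It remains to treat $t\le n-2$. We use the comparison principle of Chen, Li and Li \cite{CLL}, which we first rederive in the form we need.

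Two non-adjacent vertices with no common neighbour meet at least $n-1$ non-edges. So every graph $G$ with $t\le n-2$ non-edges has diameter at most two, and $D(G)=J-I+A$, where $A$ is the adjacency matrix of $\overline G$. With $\lambda=\rho+1\ge n$, the eigenvalue equation reads
\begin{equation}\label{e-res}
(\lambda I-A)x=\rho\one .
\end{equation}
Let $w_k=\one^\T A^k\one$ be the number of walks of length $k$ in $\overline G$. Since $\|A\|\le\sqrt{2t}<n$, the function
\[
\Psi_G(\zeta)=\sum_{k\ge0}\frac{w_k}{\zeta^{k+1}}
\]
is finite and strictly decreasing for $\zeta\ge n$. By \eqref{e-res}, $\Psi_G(\lambda)=1$. Consequently, if $G$ is extremal, then
\begin{equation}\label{e-psi}
\Psi_{G'}(\lambda)\le\Psi_G(\lambda)\qquad\text{for every }G'\in\mathcal G(n,m).
\end{equation}

Let $G$ be extremal. In this range, the complement of $PK_{n,m}$ is the star $K_{1,t}$ together with isolated vertices. We have $w_0=n$ and $w_1=2t$ for every competitor. Moreover, $w_2=t(t+1)-2\nu$, where $\nu$ is the number of pairs of disjoint edges in the complement. For $k\ge2$,
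\[
w_k=(A\one)^\T A^{k-2}(A\one)\le\|A\|^{k-2}w_2 .
\]
Comparing $G$ with $PK_{n,m}$ in \eqref{e-psi} therefore gives
\begin{equation}\label{e-nu}
t(t+1)-2\nu\ge\bigl(1-\sqrt{2t}/n\bigr)\,t(t+1).
\end{equation}
After passing to a subsequence, either $t$ is constant or $t\to\infty$.

Suppose first that $t$ is constant. Then \eqref{e-nu} gives $\nu=0$, so the edges of $\overline G$ form a star or a triangle. The triangle requires $t=3$. In that case the two candidates have the same $w_0$, $w_1$ and $w_2=12$. For $k\ge3$, the triangle has $w_k=12\cdot2^{k-2}$, whereas the star has $w_k\le12(\sqrt3)^{k-2}$. So the triangle gives the strictly larger $\rho$. This comparison is valid for every $n\ge5$.

Now suppose that $t\to\infty$. Let $z$ be a vertex of maximum degree $\Delta$ in $\overline G$. By \eqref{e-nu}, $\nu=o(t^2)$, and so $\Delta\ge w_2/(2t)\ge(\frac12-o(1))t$. Each edge of $\overline G$ that avoids $z$ is disjoint from at least $\Delta-2$ edges at $z$. Hence $(t-\Delta)(\Delta-2)\le\nu$, which gives $t-\Delta=o(t)$.

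Put $y=\lambda x/\rho$. By \eqref{e-res}, $y=\one+Ay/\lambda$. Also $1\le y_v\le3$, since $x_v\le2$. It follows that
\[
y_z\ge1+\frac\Delta\lambda,\qquad y_v\le1+\frac{3(t-\Delta+1)}\lambda=1+o\Bigl(\frac t\lambda\Bigr)\quad(v\ne z).
\]
Suppose that $\overline G$ has an edge $uv$ avoiding $z$. Then $\Delta<n-2$, so $z$ has a neighbour $w$ in $G$. Deleting $zw$ from $G$ and adding $uv$ changes $W_y$ by
\[
y_zy_w-y_uy_v\ge\Delta/\lambda-o(t/\lambda)>0,
\]
contrary to Lemma~\ref{lem-basic}(ii). So the edges of $\overline G$ form a star, and $G\cong PK_{n,m}$.

This rules out range (III), and Theorem~\ref{main} follows. \qed

\end{document}
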